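\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{introteo}{Theorem}
\newtheorem{quest}[introteo]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\rk}{rk}
\newcommand{\val}{\mathfrak v}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathbf e}

\title{Tropical Fano schemes of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a linear space whose tropicalization is a fan, in residue characteristic different from $2$. We classify the $L$ for which $\trop\F_1(L)=\F_1(\trop L)$, and show that the two sides agree as soon as their dimensions do. If $\dim L\ge6$, then $\trop\F_d(L)=\F_d(\trop L)$ for all $d$ exactly when the equations of $L$ form a forest. In any characteristic, we decide equality for all planes and all uniform linear spaces, and prove it for tropically general linear sections of toric varieties.
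\end{abstract}

\maketitle

\section{Introduction}

The $d$-dimensional linear spaces lying on a variety $X\subseteq\PP^n$ are the points of its Fano scheme $\F_d(X)$. Over a valued field this scheme has two tropical counterparts. One is its tropicalization $\trop\F_d(X)$. The other is the \emph{tropical Fano scheme} $\F_d(\trop X)$ of Lamboglia \cite{Lam}, which consists of all tropicalized linear spaces of dimension $d$ inside $\trop X$. She proved that it is a finite union of polyhedra in each torus orbit. It always contains $\trop\F_d(X)$, and she asked when it contains nothing else.

\begin{quest}[{\cite[Question 2]{Lam}}]\label{question}
Which varieties $X$ satisfy
\begin{equation}\tag{$E_d$}
\trop\F_d(X)=\F_d(\trop X)\,?
\end{equation}
\end{quest}

Lamboglia showed that toric varieties do. She also showed that $(E_1)$ fails for a general plane in $\PP^n$, $n\ge5$, among those whose Pl\"ucker coordinates all have valuation zero. In her example in $\PP^5$ the two sides have dimensions $2$ and $3$. Jell, Markwig, Rinc\'on and Schr\"oter \cite{JMRS} then described $\trop\F_d(L)$ for a linear space $L$ of dimension $d+1$, and Wang \cite{Wang} studied the space of all tropical subspaces of codimension one in $\trop L$. Borz\`i \cite{Bor} characterised the inclusions of Bergman fans that lift when the larger linear space may be chosen freely. To our knowledge, the linear spaces satisfying $(E_d)$ have not been determined, even among planes.

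Our main result is a classification for linear spaces \emph{of fan type}, meaning that all non-zero Pl\"ucker coordinates have the same valuation. This is the setting of Lamboglia's examples, and it includes every complex hyperplane arrangement.

\begin{introteo}\label{main}
Let $L$ be of fan type, in residue characteristic different from $2$.
\begin{enumerate}
\item $L$ satisfies $(E_1)$ if and only if $\dim\F_1(\trop L)=\dim\F_1(L)$. This happens exactly for the matroids listed in Theorem \ref{lines}.
\item Let $\dim L\ge6$. Then $L$ satisfies $(E_d)$ for all $d$ if and only if it is defined by linear forms $f_1,\dots,f_c$ such that each $f_j$ involves at least one new variable and at most one variable of $f_1,\dots,f_{j-1}$. The bound $6$ is optimal.
\end{enumerate}
\end{introteo}

The next result sharpens both of Lamboglia's statements, in any characteristic.

\begin{introteo}\label{second}\leavevmode
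\begin{enumerate}
\item An arbitrary plane $L$ meeting the torus fails $(E_1)$ if and only if its coordinate line arrangement has three vertices, no two on a line of the arrangement, whose tropicalizations are collinear.
\item Let $L\subseteq\PP^n$ have dimension $k>d\ge1$, with all Pl\"ucker coordinates of valuation zero. Then $(E_d)$ holds if and only if $k\ge n-1$ or $(d,k)=(1,n-2)$.
\item The intersection of a toric variety with hyperplanes whose coefficients have general valuations satisfies $(E_d)$ for all $d$.
\end{enumerate}
\end{introteo}

Some linear cases of Question \ref{question} remain open. We do not classify the spaces satisfying $(E_d)$ for a single $d\ge2$, nor list the exceptions to Theorem \ref{main}(2) in dimensions $3$ to $5$. Beyond Theorem \ref{second}, we do not treat residue characteristic $2$ or spaces that are not of fan type.

Section \ref{defs} contains the definitions and the precise form of Theorem \ref{main}. Planes and uniform linear spaces are treated in Section \ref{linear}, and sections of toric varieties in Section \ref{toric}. The classification is proved in Section \ref{proofs}.

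\section{Definitions and first properties}\label{defs}

In this section we fix notation, state the classification and prove some lemmas used throughout.

Let $K$ be an algebraically closed field with a surjective valuation $\val:K^*\to\RR$, valuation ring $R$, maximal ideal $\m$ and residue field $\kappa$. Put $E=\{0,\dots,n\}$. We identify a linear space $L\subseteq\PP^n$ with a subspace of $K^E$ of \emph{rank} $\dim L+1$. Then $\trop L$ is the set of vectors $\val(w)$, $w\in L$, read modulo $\RR\mathbf 1$. For $A\subseteq E$ we write $L|A$ for the projection of $L$ to $K^A$, and $L/A$ for the subspace on which the coordinates in $A$ vanish. The indicator vector of $A$ is $\e_A$.

Property $(E_d)$ says that whenever $\dim W=d$ and $\trop W\subseteq\trop X$, there is a linear space $W'\subseteq X$ with $\trop W'=\trop W$. It passes from $L$ to $L/A$.

We follow \cite{Ox} for matroids, and $\si$ denotes simplification. \emph{Lines} and \emph{planes} of a simple matroid are its flats of rank $2$ and $3$. A line is \emph{long} if it has at least three points. It is \emph{modular} in a plane if it meets every line of that plane.

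\begin{deff}
An \emph{expansion} of a matroid is obtained from it by repeatedly adding a loop, adding a coloop, or forming the parallel connection with a circuit. A \emph{forest} is an expansion of the empty matroid.
\end{deff}

For linear spaces, parallel connection with a circuit adds new coordinates $y_1,\dots,y_m$ and one equation $\sum c_iy_i=x_e$, where $x_e$ is an old coordinate and all $c_i\ne0$. So forests are the matroids of the spaces in Theorem \ref{main}(2).

\begin{deff}
A \emph{core} is a uniform matroid $U_{2,m}$ or $U_{m-2,m}$ with $m\ge4$, or a $3$-connected matroid of rank $3$ without three pairwise disjoint lines. Every element of a uniform core is called \emph{free}. An element of another core is \emph{free} if it lies on no long line, or if it lies on exactly one and that line is modular.
\end{deff}

The following two results are proved in Section \ref{proofs}. In both, $\operatorname{char}\kappa\ne2$ and $L$ is of fan type, with matroid $M$ and dimension $k\ge1$.

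\begin{thm}\label{lines}
The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\trop\F_1(L)=\F_1(\trop L)$.
\item $\dim\F_1(\trop L)=2k-2$.
\item $M$ is a forest, or an expansion of a core in which at most one element, a free one, has been replaced by a series class.
\end{enumerate}
\end{thm}

\begin{thm}\label{alld}
If $M$ is a forest then $L$ satisfies $(E_d)$ for all $d$. Conversely, if $k\ge6$ and $L$ satisfies $(E_1)$ and $(E_2)$, then $M$ is a forest.
\end{thm}

\begin{es}
Finite projective planes are cores. So is the non-Fano plane $F_7^-$, because its three-point lines meet pairwise and so do its two-point lines. The graphic matroids of $K_4$ and $K_{2,3}$ do not satisfy (c).
\end{es}

We use the following standard facts \cite{Spe,MS}. Tropical linear spaces are tropically convex, and $\trop W\subseteq\trop L$ if and only if $\trop L^\perp\subseteq\trop W^\perp$. If $L$ is of fan type then $\trop L$ is the Bergman fan $\trop M$: it consists of the $x$ for which every set $\{i:x_i>t\}$ is a flat.

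For $x\in\RR^E$ choose $t_i\in K$ with $\val(t_i)=x_i$. The \emph{reduction at $x$} of a vector $w\ne0$ is the residue of $(w_i/t_i)_i$, after scaling $w$ so that this residue is defined and non-zero. The reductions of the vectors of $L$ form, with $0$, a subspace $L_x\subseteq\kappa^E$. Its matroid $M_x$ depends only on $\trop L$, and is loopless exactly when $x\in\trop L$. In that case, $x+\epsilon\e_F\in\trop L$ for small $\epsilon>0$ if and only if $F$ is a flat of $M_x$, and the matroid at that point is $M_x|F\oplus M_x/F$.

\begin{lemma}\label{hyperplane}
Let $H=\{\sum c_ix_i=0\}$. If $\trop W\subseteq\trop H$, then $\sum u_ic_ix_i$ vanishes on $W$ for some units $u_i\in R^*$.
\end{lemma}
\begin{proof}
We have $\val(c)\in\trop H^\perp\subseteq\trop W^\perp$.
\end{proof}

A line in $\PP^n$ is given by its coordinate functions $w_i\in K^2$. We write $[\ ,\ ]$ for the determinant on $K^2$.

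\begin{lemma}\label{ranktwo}
Let $w_i\in K^2$ for $i\in E$. Suppose that vectors $w'_i$, $i\in A$, span $K^2$ and satisfy $\val[w'_i,w'_j]=\val[w_i,w_j]$. Then they extend to a family indexed by $E$ with the same property.
\end{lemma}
\begin{proof}
Let $f\notin A$. The two families define the same tropical line on $A$, so $(\val[w_i,w_f])_{i\in A}=(\val[w'_i,w'_f])_{i\in A}$ for some $w'_f$. Add $f$ to $A$ and repeat.
\end{proof}

\begin{lemma}\label{expansion}
Suppose that the matroid of $L$ is an expansion of that of $L|A$.
\begin{enumerate}[\upshape(i)]
\item If $\trop W\subseteq\trop L$ and $W|A\subseteq L|A$, then scaling the coordinates outside $A$ by units moves $W$ into $L$. In particular, forests satisfy $(E_d)$ for all $d$.
\item If $L|A$ satisfies $(E_1)$, so does $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{hyperplane} to the added equations in order. Each involves at most one old coordinate. Normalise its unit to $1$ and absorb the other units into the new coordinates.

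For (ii), let $W$ be a line with $\trop W\subseteq\trop L$. Choose $W_0\subseteq L|A$ with $\trop W_0=\trop(W|A)$. We may assume $W|A=W_0$, by Lemma \ref{ranktwo} if $W_0$ has rank $2$ and by scaling with units otherwise. Now apply (i).
\end{proof}

A \emph{partial line} is a closed tree in $\RR^E/\RR\mathbf 1$ with finitely many edges, possibly unbounded, whose outgoing directions at each point $x$ are vectors $\e_F$ for pairwise disjoint sets $\emptyset\ne F\subsetneq E$. We call these pairs $(x,F)$ its \emph{branches}. The tropical lines meeting the torus are the closures of the partial lines whose branches partition $E$ at every point, and all of them are tropicalizations \cite{SS,MS}. Root such a line at $u$ and direct its edges away from $u$. Its Pl\"ucker coordinates are then
\begin{equation}\label{plucker}
p_{ij}=u_i+u_j+\sum_{F\ni i,j}\lambda_F,
\end{equation}
where $\lambda_F$ is the length of the edge with direction $\e_F$.

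\begin{lemma}\label{complete}
Let $\dim L\ge1$. Every partial line $T\subseteq\trop L$ extends to a tropical line in $\trop L$ whose new branches at each $x\in T$ are parallel classes of $M_x$.
\end{lemma}
\begin{proof}
The branches of $T$ at $x$ are flats of $M_x$, so the remaining elements of $E$ form a union of parallel classes. This union is non-empty for only finitely many $x$. For each such class $F$, move from $x$ in direction $\e_F$ for as long as possible within $\trop L$. If we stop at $x'$, then $E\setminus F$ is a flat of $M_{x'}$ and $F$ is not. So $F$ is a union of at least two parallel classes of $M_{x'}$, and we continue along each of them. The process ends because the sets shrink.
\end{proof}

\section{Planes and uniform linear spaces}\label{linear}

In this section we prove the first two parts of Theorem \ref{second}. A \emph{vertex} of a plane $L$ is a point $v\in L$ whose zero set $Z(v)=\{i:v_i=0\}$ has rank $2$ in the matroid of $L$. Condition (c) below generalises the snowflake obstruction of \cite[Section 3]{Lam}.

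\begin{thm}\label{planes}
For a plane $L$ meeting the torus, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\trop\F_1(L)=\F_1(\trop L)$.
\item $\dim\F_1(\trop L)=2$.
\item No tropical line in $\trop\PP^n$ contains the tropicalizations of three vertices of $L$ with pairwise disjoint zero sets.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b). Suppose that $v_1,v_2,v_3$ violate (c). The subtree joining the points $\val(v_a)$ lies in $\trop L$ by tropical convexity. It ends in three rays with directions $\e_{Z(v_a)}$, and far along the $a$-th ray $Z(v_a)$ has rank $2$ in $M_x$. Cut the rays at three arbitrary distant points and apply Lemma \ref{complete}. Each $Z(v_a)$ splits at its cut, so \eqref{plucker} gives a three-dimensional family in $\F_1(\trop L)$. Hence (b) implies (c).

Assume (c), and let $\Gamma\subseteq\trop L$ be a tropical line. If $x_i=\infty$ on $\Gamma$, then $\Gamma=\trop(L/i)$. So assume that $\Gamma$ meets the torus.

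Call a branch $(x,F)$ \emph{heavy} if the flat $F$ has rank $2$ in $M_x$. Other branches are parallel classes. For a heavy branch, choose $i,j\in F$ independent in $M_x$, and let $v$ be the vertex with $v_i=v_j=0$. Its reduction at $x$ has zero set $F$. Thus $Z(v)\subseteq F$, and the tropical segment from $x$ to $\val(v)$ starts in direction $\e_F$. It follows that
\begin{itemize}
\item[$(*)$] no tropical line in $\trop L$ has three heavy branches whose sets are pairwise disjoint.
\end{itemize}
Otherwise we could replace the subtrees beyond these branches by the three segments, and Lemma \ref{complete} would contradict (c).

At all but finitely many $x\in\Gamma$, there are two branches and $M_x$ is the direct sum of its restrictions to them. Exactly one is then heavy. This orients the edges of a subdivision of $\Gamma$. Every heavy branch leads to a sink, possibly an end at infinity. By $(*)$ the sinks lie on a path $\sigma$ whose endpoints $x,y$ are sinks. If $\sigma$ is a single end, we instead take $y$ to be a finite point on the unbounded edge at $x$. In either case no heavy branch of $\Gamma$ points away from $\sigma$. There is only one tropical line in $\trop L$ containing $\sigma$ with this property, since at each point its branches away from $\sigma$ must be the remaining parallel classes.

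Let $\Lambda_x=\{w\in L:\val(w)\ge x\}$, a free $R$-module. Choose $(\tilde x,\tilde y)\in\Lambda_x\times\Lambda_y$ with general residues. Then $\val(\tilde x)=x$ and $\val(\tilde y)=y$. Moreover, for every vertex $v$ the pair minimises $\val\det(\,\cdot\,,\,\cdot\,,v)$ on $\Lambda_x\times\Lambda_y$, the determinant being taken in $L$. Let $W$ be the line spanned by $\tilde x$ and $\tilde y$. As $\sigma\subseteq\trop W$, it suffices to show that no heavy branch $(x',F)$ of $\trop W$ points away from $\sigma$.

Such a branch cannot be attached to the interior of $\sigma$. If $\sigma$ is a single ray, nothing is attached there. Otherwise it would contradict $(*)$ together with the two terminal edges of $\sigma$. So we may assume that $x$ is finite and lies between $y$ and $x'$. Normalise so that $\min_i(x'_i-x_i)=0$. Choose $w\in W$ with $\val(w)=x'$, taking $w=\tilde x$ if $x'=x$. The reductions of $w$ and $\tilde y$ at $x$ are independent, so $\tilde x\in Rw+K\tilde y$.

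Let $v$ be a vertex associated to $(x',F)$. The space $W_{x'}$ contains a vector with zero set $F$, which must be the reduction of $v$. The reduction of $\tilde y$ has a different zero set, so these two span $W_{x'}$. Hence $w\in Kv+K\tilde y+\m\Lambda_{x'}$, and therefore
\[
\tilde x\in Kv+K\tilde y+\m\Lambda_x .
\]
Since $v$ and $\tilde y$ are independent and $\Lambda_x$ spans $L$, this contradicts the minimality of $\val\det(\tilde x,\tilde y,v)$.
\end{proof}

\begin{cor}\label{fanplanes}
A plane of fan type satisfies $(E_1)$ if and only if its simplified matroid has no three pairwise disjoint lines.
\end{cor}
\begin{proof}
Here $\val(v)$ is the end of the ray $\RR_{\ge0}\e_{Z(v)}$, and three such rays with disjoint sets form a partial line.
\end{proof}

\begin{prop}\label{corank}
A linear space $L$ of fan type with matroid $U_{m-2,m}$ satisfies $(E_1)$.
\end{prop}
\begin{proof}
Write $L=\{\sum x_iu_i=0\}$, where the $u_i\in R^2$ have pairwise independent residues $\bar u_i$. Take a line whose tropicalization lies in $\trop L$. We may assume that its coordinate functions $w_i$ generate $R^2$. We must achieve $\sum w_i\otimes u_i=0$ without changing the numbers $\val[w_i,w_j]$.

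Group the non-zero $w_i$ by the reduction in $\PP^1(\kappa)$ of their direction. We may scale each $w_i$ by a unit. We may also apply an element of $\mathrm{GL}_2(R)$ to each group, provided that the reduced directions stay distinct. Let $A_1,\dots,A_h$ be the non-empty intersections of the groups with $\{i:\bar w_i\ne0\}$. On $\trop L$ the minimum coordinate occurs at least three times, so $\sum_{l\ne j}|A_l|\ge3$ for each $j$. Our operations can make the residue of $\sum w_i\otimes u_i$ equal to
\[
\sum_j a_j\otimes b_j,\qquad b_j=\sum_{i\in A_j}c_i\bar u_i,
\]
for any pairwise independent $a_j\in\kappa^2$ and any $c_i\in\kappa^*$. We make it zero as follows.
\begin{itemize}
\item If $h=2$, then $|A_1|,|A_2|\ge3$ and we take $b_1=b_2=0$.
\item If $h=3$, at most one $A_j$ is a singleton. So we can take $b_1=b_2=b_3$ and $a_1+a_2+a_3=0$.
\item If $h\ge4$, take the $b_j$ pairwise independent. The tensors $b_j\otimes b_j$ span a three-dimensional space and any three are independent. So $\sum\gamma_jb_j\otimes b_j=0$ with all $\gamma_j\ne0$, and we take $a_j=\gamma_jb_j$.
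\end{itemize}

It remains to remove an error in $\m(R^2\otimes R^2)$. If $h\le3$, two of the $A_j$ have at least two elements, so the $w_i\otimes u_i$ generate $R^2\otimes R^2$. Scaling the $w_i$ by elements of $1+\m$ then removes the error. If $h\ge4$, let $S_j$ be the sum of the $w_i\otimes u_i$ over the $j$-th group, and let $\operatorname{End}(R^2)$ act on the first factor. The map $(g_1,g_2)\mapsto g_1S_1+g_2S_2$ is onto modulo $\m$, hence onto. So we remove the error by applying matrices congruent to the identity to the first two groups.
\end{proof}

\begin{thm}\label{uniform}
Let $L$ be of fan type with matroid $U_{k+1,n+1}$, and let $1\le d<k$. Then $(E_d)$ holds if and only if $k\ge n-1$ or $(d,k)=(1,n-2)$.
\end{thm}
\begin{proof}
The positive cases are Lemma \ref{expansion} and Proposition \ref{corank}. In the other cases we contract coordinates until $L$ has rank $r=d+2$. If $d=1$ we reach $U_{3,m}$ with $m\ge6$, and Corollary \ref{fanplanes} applies.

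If $d\ge2$ we reach $U_{r,m}$ with $r\ge4$ and $m\ge r+2$. Let $T_1,\dots,T_r\subseteq\{1,\dots,r+2\}$ be the first $r$ of the triples
\[
123,\ 145,\ 246,\ 356,\ 167,\ 278,\ 189,\ \dots,
\]
where for $j\ge5$ the triple $T_j$ consists of $j+1$, $j+2$ and alternately $1$ or $2$. For $0\le j\le r$ there are $r+2$ points in a plane whose collinear triples, over both $K$ and $\kappa$, are exactly $T_1,\dots,T_j$. Indeed, the first four triples form a complete quadrilateral, and every other incidence is obtained by placing a general point on a two-point line.

Take the Gale dual and add $m-r-2$ general coordinates. We get a space $W_j$ of fan type and rank $r-1$ whose only non-bases are the sets $H_i=\{1,\dots,r+2\}\setminus T_i$ for $i\le j$. Its proper flats have at most $r-1$ elements, so $\trop W_j\subseteq\trop L$.

Suppose that each $\trop W_j$ lifts to a hyperplane of $L$, with equation $\phi_j\in L^*$. Let $V_i\subseteq L^*$ be the span of the coordinates in $H_i$. Then $\phi_j\in V_i$ exactly when $i\le j$. So $\phi_0,\dots,\phi_r$ are independent in a vector space of dimension $r$, a contradiction.
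\end{proof}

\section{Linear sections of toric varieties}\label{toric}

In this section we show that $(E_d)$ survives intersection with tropically general hyperplanes. Toric varieties satisfy $(E_d)$ by \cite[Theorem 4.2]{Lam}, so this proves Theorem \ref{second}(3).

We use the lifting theorem of Osserman and Payne \cite[Theorem 1.1]{OP}. It states that if $Y$ and $Y'$ are pure-dimensional closed subvarieties of a torus, and $\trop Y\cap\trop Y'$ has the expected dimension near a point, then that point lies in $\trop(Y\cap Y')$.

\begin{thm}
Let $X\subseteq\PP^n$ satisfy $(E_d)$ and let $A_1,\dots,A_c\subseteq E$ be non-empty. Let $T=\prod_j(K^*)^{A_j}$ be the torus of tuples $h=(h_1,\dots,h_c)$ of linear forms with these supports. There is a finite union $\Delta\subseteq\trop T$ of affine hyperplanes such that $X_h=X\cap V(h_1,\dots,h_c)$ satisfies $(E_d)$ whenever $\val(h)\notin\Delta$.
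\end{thm}
\begin{proof}
Let $I\subseteq\F_d(X)\times T$ consist of the pairs $(W,h)$ with $W\subseteq X_h$. Let $I_1,\dots,I_s$ be the irreducible components of its intersections with the tori $O\times T$, where $O$ runs over the orbits of the Pl\"ucker space. Choose polyhedral structures on the $\trop I_a$. Let $\Delta$ contain the image in $\trop T$ of every cell whose image is not full-dimensional.

Let $\val(h)\notin\Delta$ and $p\in\F_d(\trop X_h)$. By hypothesis $p$ is the tropicalization of some $W\subseteq X$. By Lemma \ref{hyperplane}, $(W,h')\in I$ for some $h'$ with $\val(h')=\val(h)$. So $(p,\val(h))$ lies in some $\trop I_a$, with $I_a\subseteq O\times T$. By the choice of $\Delta$, the fibre of $\trop I_a$ over $\val(h)$ has dimension $\dim I_a-\dim T$. The lifting theorem for $I_a$ and $O\times\{h\}$ gives $p\in\trop\F_d(X_h)$.
\end{proof}

\begin{es}
Take $X=\PP^n$ and $A_j=E$. We find that the linear spaces satisfying $(E_d)$ for all $d$ are Zariski dense in every Grassmannian. So the failure in Theorem \ref{uniform} is caused by the special valuations.
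\end{es}

\section{Proof of Theorem \ref{lines} and Theorem \ref{alld}}\label{proofs}

In this section we first show that the dimension condition excludes a few configurations of flats, and then classify the matroids that avoid them. All matroids are minors of the matroid of $L$, so they are realizable in characteristic different from $2$.

For a loopless matroid $M$ of rank $r\ge2$, let $\delta(M)$ be the dimension of the set of tropical lines in $\trop M$ that meet the torus. It does not change under simplification. We call a simple matroid \emph{tight} if $\delta(M)\le2r-4$.

\begin{lemma}\label{inherit}
If $M$ is tight, so are its restrictions to flats and its simplified contractions, when they have rank at least $2$.
\end{lemma}
\begin{proof}
Let $M'$ be the contraction of a point or the restriction to a hyperplane, with ground set $E'$. It is enough to show that $\delta(M)\ge\delta(M')+2$.

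Take a bounded $\delta(M')$-dimensional family of lines of one combinatorial type in $\trop M'$, with a root $u$ that moves along an edge. Cut the lines beyond all their vertices. Give the coordinates outside $E'$ a common value $\tau$, very large for a contraction and very negative for a restriction. We obtain partial lines in $\trop M$, which we complete by Lemma \ref{complete}. By \eqref{plucker} the finite Pl\"ucker coordinates are preserved, and $p_{ej}=\tau+u_j$ for $e\notin E'$ and $j\in E'$. So $\tau$ and $u$ give two more parameters.
\end{proof}

\begin{lemma}\label{obstr}
Let $M$ be tight of rank $r$.
\begin{enumerate}[\upshape(i)]
\item A family of proper flats of rank at least $2$, any two of which are nested or disjoint, has at most $2r-4$ members. In particular no plane contains three pairwise disjoint lines.
\item There are no pairwise disjoint lines $\ell,\ell',\ell''$ with $\ell$ coplanar with both $\ell'$ and $\ell''$. In particular each line is modular in all but at most one of the planes containing it.
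\item If $r=4$, a line with at least four points lies in at most three planes.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we describe partial lines by a root and edge lengths $\lambda_F$. They lie in $\trop M$ because the sets $\{i:x_i>t\}$ are flats at all their points. We complete them by Lemma \ref{complete} and count parameters with \eqref{plucker}.

(i) Take root $0$ and arbitrary lengths for the flats of the family. Each flat splits at the end of its edge, so all the lengths can be read from the $p_{ij}$. The last statement follows from Lemma \ref{inherit}.

(ii) By (i) and Lemma \ref{inherit} we may assume that $r=4$ and that the planes $P'\supseteq\ell\cup\ell'$ and $P''\supseteq\ell\cup\ell''$ are distinct. Take root $t\e_\ell$. Give the sets
\[
P',\quad \ell,\quad P'\setminus\ell,\quad \ell',\quad P''\setminus\ell,\quad \ell''
\]
the positive lengths $s,a,t,b,t,c$ respectively. The $p_{ij}$ include $0$, $t$, $t+s$, $2t+s+a$, $s+t+b$ and $t+c$. So $\delta(M)\ge5$.

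(iii) Suppose that a line $X$ contains points $x_1,\dots,x_4$ and lies in planes $P_1,\dots,P_4$. Take root $t\e_X$, and give $(P_i\setminus X)\cup\{x_i\}$ a length $\lambda_i<t$. The $p_{ij}$ include $0$, $2t$ and the four numbers $t+\lambda_i$. So again $\delta(M)\ge5$.
\end{proof}

Call a simple matroid of rank $3$ \emph{small} if it is $U_{3,5}$ or consists of a line and at most two more points, and \emph{large} otherwise. A small plane has at most two long lines. If it has two, then they meet, they cover the plane, and one of them has exactly three points. We also need the following observation.
\begin{itemize}
\item[$(\dagger)$] If every line of a plane contains $a$ or $b$, then the plane consists of a line together with one of $a,b$.
\end{itemize}
Indeed, $ab$ can have no third point. If two other points $x,y$ are collinear with $a$, then a point $z\ne b$ off that line would need both $zx$ and $zy$ to contain $b$, which is impossible.

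\begin{lemma}\label{rankthree}
Let $N$ be a plane without three pairwise disjoint lines.
\begin{enumerate}[\upshape(i)]
\item If a long line misses exactly three points, then $N$ is small.
\item A line with at least four points misses at most two points or at least five.
\item If two points each lie on at most one long line, then $N$ is small.
\item If $N$ is large and its lines have at most three points, then no line is modular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a long line with complement $D$. The two-point lines joining $D$ to $X$ form a bipartite graph with no matching of size three.

If $D$ consists of three non-collinear points, match each to the point of $X$ on the opposite side of the triangle if there is one, and otherwise to an unused point of $X$ on no side. If $|D|\le4$ and three points of $D$ lie on a line $\ell$ with $|X\setminus\ell|\ge3$, then the missing edges between these points and $X\setminus\ell$ are pairwise disjoint. In both cases we find a matching of size three. This proves (i), and it proves (ii) unless $D=\{a,b,c,d\}$ is a quadrangle.

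In that case, with $|X|\ge4$, every point of $D$ is on an edge. By K\"onig's theorem two vertices cover all edges, and at most one of them is in $D$. So every point of $X$ outside this cover is a diagonal point of the quadrangle. The three diagonal points are not collinear, since the characteristic is not $2$. We may therefore write $X=\{ab\cap cd,\ ac\cap bd,\ x,\ x'\}$ with $x\notin bc$ and $x'\notin ad$. But then $ab$, $cx$ and $dx'$ are pairwise disjoint.

(iii) Let $z,z'$ be the two points, and suppose that $N$ is large. Then $N$ has at least six points. Assume first that the line $zz'$ has a third point $x$. Then $za$ and $z'b$ are two-point lines for all $a,b$ off $zz'$. So any other line through $x$ misses at most one point off $zz'$. There are at least three such points, so they all lie on one line through $x$. Thus $x$ is unique and $N$ is small, a contradiction.

Otherwise choose distinct $a,b$ in $N'=N\setminus\{z,z'\}$ such that $za$ and $z'b$ are two-point lines, any long line through $z$ contains $b$, and any long line through $z'$ contains $a$. Every line of $N$ meets $\{z,a,z',b\}$, so every line of $N'$ contains $a$ or $b$. By $(\dagger)$, a line contains all but at most one point of $N'$. Then $N$ is small by (i), a contradiction.

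(iv) By $(\dagger)$ a modular line $X$ has three points. Each point off $X$ lies on exactly three lines, so there are at most four such points. By (i) there are exactly four. Then $N$ is the Fano plane, which requires characteristic $2$.
\end{proof}

\begin{prop}\label{rankfour}
A tight $3$-connected matroid $M$ of rank $4$ has six elements.
\end{prop}
\begin{proof}
By $3$-connectivity, the points off any plane are not collinear. For a point $e$ put $N_e=\si(M/e)$. Its points and lines are the lines and planes of $M$ through $e$. Lemma \ref{rankthree} applies to each $N_e$ and to each plane of $M$.

\emph{Step 1: the lines of a large plane have at most three points.}
Suppose that a large plane $P$ contains a line $X$ with $|X|\ge4$. By Lemma \ref{obstr}(iii), the planes through $X$ partition the remaining points into $D_1=P\setminus X$, $D_2$ and a possibly empty $D_3$. By Lemma \ref{rankthree}(ii), $|D_1|\ge5$, and each other part has size at most two or at least five.

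Suppose that $|D_2|\ge5$, and consider a $5\times5$ array of lines joining points of $D_1$ to points of $D_2$. Colour each line by its point in $D_3$, or by a new colour if it has none. No colour repeats in a row or column. Take a largest set of cells with distinct rows, columns and colours. These lines are disjoint from each other and from $X$, so there are at most three by Lemma \ref{obstr}(i). Arrange them as the first diagonal cells and call their colours old. By maximality the four cells in rows and columns $4,5$ have old colours. Say that $(4,4)$ and $(5,4)$ have the colours of $(1,1)$ and $(2,2)$. Exchanging either pair shows that $(1,5)$ and $(2,5)$ have old colours too. So column $5$ has four old colours, a contradiction.

Hence $|D_2|\le2$, likewise $|D_3|\le2$, and $D_2\cup D_3$ has three or four points. Some $a\in D_1$ lies on no line joining two of them. In $N_a$ the line $P$ has at least four points and misses three or four, contrary to Lemma \ref{rankthree}(ii).

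\emph{Step 2: every plane is small.}
By Step 1 and Lemma \ref{rankthree}(iv), a large plane has no modular line. Suppose that $P$ is large, and let $D$ be its complement. By Lemma \ref{obstr}(ii), each line of $P$ is modular in every other plane containing it.

A point of $D$ lies on at most one long line meeting $P$. Indeed, two such lines would span a plane in which the line shared with $P$ is modular, hence long. That plane would have three long lines, so it would be large.

Since $P$ contains two disjoint lines, Lemma \ref{obstr}(i) shows that no two disjoint lines miss $P$. If $D$ contained four non-coplanar points, each pair of opposite edges of this tetrahedron would include one meeting $P$. Two of these would share a vertex, which we have just excluded. So $D$ spans a plane $Q$.

Let $e\in D$ and let $\ell\ni e$ be a line missing $P$. A plane through $\ell$ other than $Q$ contains no further point of $D$. It contains at most one point of $P$, since a line of $P$ in it would meet $\ell$. So the point $\ell$ of $N_e$ lies on at most one long line. As $N_e$ contains a copy of $P$, it is large, and by Lemma \ref{rankthree}(iii) there is at most one such $\ell$. Thus at each vertex of a triangle in $D$, exactly one of the two sides meets $P$. This is impossible.

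\emph{Step 3: any two long lines are coplanar.}
Suppose that $X$ and $Y$ are skew long lines, and call the lines joining them \emph{transversals}. Call $x\in X$ \emph{rich} if the plane $\langle x,Y\rangle$ is larger than $Y\cup\{x\}$, and similarly for $y\in Y$. The ends of a long transversal are rich. Conversely, if $x$ and $y$ are rich then $xy$ is long, since otherwise by $(\dagger)$ it would be non-modular in both $\langle x,Y\rangle$ and $\langle X,y\rangle$. These planes are small, so each point of $X\cup Y$ is on at most one long transversal. Hence there is at most one long transversal.

Suppose that a point $e$ lies in none of the planes $\langle x,Y\rangle$ and $\langle X,y\rangle$. Since $\langle e,X\rangle$ is small, there are $x_1,x_2\in X$ such that $ex_1$ and $ex_2$ are two-point lines. For each $i$, the line $ex_i$ is modular in $\langle e,x_i,y\rangle$ for all but at most one $y\in Y$. So we can choose distinct $y_1,y_2\in Y$ such that $ex_i$ is modular in $\langle e,x_i,y_i\rangle$ and $x_iy_i$ is not long. By $(\dagger)$ these two planes are two-point lines of $N_e$. Together with $\langle e,x_3,y_3\rangle$, for further points $x_3\in X$ and $y_3\in Y$, they give three pairwise disjoint lines of $N_e$, a contradiction.

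So every point off $X\cup Y$ lies in the plane of a rich point. If both lines have rich points, then $M$ consists of $X$, $Y$ and the long transversal. Otherwise we may assume that all rich points are in $X$, and there is no long transversal. Then $Y$ is non-modular in the plane of each rich point, so there is at most one. In both cases $M$ is the union of a plane and a line, a contradiction.

\emph{Step 4: conclusion.}
Let $ea$ be a two-point line. By Lemma \ref{obstr}(ii) and $(\dagger)$, the point $a$ lies on at most one long line of $N_e$, apart from those planes of $M$ that consist of $e$ and a long line through $a$.

By Steps 2 and 3, the long lines meet pairwise and no three are coplanar. If there are at least three, they pass through a common point $o$. Choose $e\ne o$ on one of them. Then each point of $N_e$ other than $eo$ lies on at most one long line, so $N_e$ is small by Lemma \ref{rankthree}(iii). It has two long lines through $eo$, so $M$ consists of a plane and two more points, a contradiction.

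Hence some plane contains all the long lines. Choose three points $e,z,z'$ off it. Then $N_e=M/e$, and each of $z,z'$ lies on at most one long line of $N_e$. So $N_e$ is small. By $3$-connectivity it is $U_{3,5}$.
\end{proof}

We now use four results on matroid connectivity.
\begin{itemize}
\item A $3$-connected matroid of rank and corank at least $3$ has a $3$-connected minor of rank $3$ with six elements \cite[Section 12.2]{Ox}.
\item If a $3$-connected matroid $M$ has a $3$-connected minor $N$ with $\rk M>\rk N\ge3$, then for some $e$ the matroid $\si(M/e)$ is $3$-connected and has an $N$-minor (Whittle \cite{Whi}; see also \cite{Cos}).
\item Every element of a connected non-binary matroid belongs to a $U_{2,4}$-minor (Bixby \cite{Bix}).
\item A connected matroid with at least three elements is a $2$-sum, along a tree, of circuits and cocircuits with at least three elements and $3$-connected matroids with at least four. No two circuits and no two cocircuits are adjacent (Cunningham and Edmonds; see \cite[Section 8.3]{Ox}).
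\end{itemize}

\begin{proof}[Proof of Theorem \ref{lines}]
Since $\dim\F_1(L)=2k-2$, (a) implies (b).

\emph{(b) implies (c).} We may assume that $M$ is simple, hence tight. Consider the trees of its connected components. Each summand of a $2$-sum is, up to loops and parallel elements, a contraction of the sum. So every $3$-connected node is tight. By the first two results above and Proposition \ref{rankfour}, it has rank at most $3$ or corank $2$. It is therefore a core. It is not binary, because $M(K_4)$ has three pairwise disjoint lines and the Fano plane does not occur.

There is at most one core. If two lay in different components, we could contract to a direct sum of two lines with at least four points each, contrary to Lemma \ref{obstr}(iii). If two lay in one component, write it as a $2$-sum with a core on each side. By Bixby's theorem each side contracts to a line with at least three points other than the basepoint. The resulting plane has three pairwise disjoint two-point lines, a contradiction.

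A cocircuit node contains at most one element of $M$, as $M$ is simple. Suppose that it contains none. It then joins at least three summands at a basepoint $p$ to which no element is parallel. In three of these summands, take a smallest circuit through $p$ and contract all of it except $p$ and two other elements. By minimality no element becomes parallel to $p$. We obtain three pairwise disjoint lines whose spans contain $p$, contrary to Lemma \ref{obstr}(ii).

So each cocircuit node is a parallel connection at an element of $M$. Hence $M$ is a forest, or an expansion of a core $N$ in which some elements are replaced by series classes. By contraction we can remove the expansion and shrink each series class to two elements, or to one. A class of two elements replacing $z$ is a line $\ell_z$ whose span contains $z$.

Suppose that $N$ is uniform and that two elements $z,z'$ are replaced. Contract other elements until $N$ has rank $2$. The line $N\setminus\{z,z'\}$ is then coplanar with $\ell_z$ and $\ell_{z'}$, contrary to Lemma \ref{obstr}(ii). If $N$ is not uniform, it is a large plane. Let a replaced element $z$ lie on a long line $X$. By Lemma \ref{obstr}(ii), applied to $X\setminus z$ and $\ell_z$, the line $X\setminus z$ meets every line of $N\setminus z$. So $X$ is modular and is the only long line through $z$. Thus every replaced element is free, and by Lemma \ref{rankthree}(iii) there is at most one.

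\emph{(c) implies (a).} Cores satisfy $(E_1)$: this is trivial in rank $2$, and otherwise it is Corollary \ref{fanplanes} or Proposition \ref{corank}. By Lemma \ref{expansion} it remains to treat a core $N$ with a free element $z$ replaced by a series class $S$.

Put $P=N\setminus z$. The spans in $L^*$ of the coordinates in $P$ and in $S$ meet in the multiples of a form $x_z$, which is a combination of the $x_s$, $s\in S$, with unit coefficients. Adding the coordinate $x_z$ gives a space $L^+$ whose matroid is an expansion of $N$. So $L^+$ satisfies $(E_1)$. Let $\trop W\subseteq\trop L$. It suffices to find a form $\zeta=\sum_{s\in S}c_sx_s$ with unit coefficients such that $\val(w|P,\zeta(w))\in\trop N$ for all $w\in W$. For then the graph of $\zeta$ on $W$ tropicalizes into $\trop L^+$, and we can lift it and forget the coordinate $z$.

Let $X$ be the smallest flat of $P$ spanning $z$. It is either $P$ or a modular line. For each basis $C$ of $X$, the set $C\cup S$ is a circuit. Lemma \ref{hyperplane} gives a form $\zeta_C$ on $W$ that is a combination with unit coefficients of the coordinates in $S$, and also of those in $C$. Let $\zeta$ be an $R$-linear combination of the $\zeta_C$ with general residues.

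The zero sets of the vectors in $(W|X)_0$ are flats. So for each hyperplane $H$ of $X$, at most one such vector has zero set $H$, up to scaling. The residue of $\zeta_C$ does not vanish on it when $|C\setminus H|=1$. Hence the residue of $\zeta$ vanishes on none of these finitely many vectors.

Now let $w\in W$ and $t\in\RR$, and consider the flat $F=\{i\in P:\val(w_i)>t\}$. If $F\supseteq X$, then $\val(\zeta(w))>t$ and $F\cup z$ is a flat of $N$. If $F\cap X$ is a hyperplane of $X$, then $\val(\zeta(w))=\min_{i\in X}\val(w_i)\le t$ and $F$ is a flat of $N$. In the remaining case both $F$ and $F\cup z$ are flats of $N$, because $z$ is free. So $\zeta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alld}]
The first statement is Lemma \ref{expansion}(i). Suppose that $k\ge6$, that $(E_1)$ holds and that $M$ is not a forest. We show that $(E_2)$ fails, using the classical construction of the harmonic conjugate.

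By Theorem \ref{lines}, $L$ is built from a realization $L_N$ of a core $N$. We add unconstrained coordinates and the equations of an expansion, which have unit coefficients, and possibly forget one coordinate $z$ of $N$.

If $N$ is not uniform, then by Lemma \ref{rankthree}(iv) it has a line with at least four points or a non-modular long line. Either way some point $p\ne z$ lies on at least four lines. We then replace $L$ and $L_N$ by $L/p$ and $L_N/p$. So in all cases we may assume that $\rk L\ge6$, and that $L_N$ either has matroid $U_{m-2,m}$ or has rank $2$ with at least four parallel classes.

Let $G\subseteq E$ consist of $\rk L_N-2$ elements of $N\setminus z$, the unconstrained coordinates, and all but one of the new coordinates of each equation. Then $|G|=\rk L-2\ge4$, and $L/G$ has rank $2$ with at least four parallel classes. Let $a_1,\dots,a_4\in\PP^1(\kappa)$ be the residues of four classes.

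Replace $L_N$ by another realization of fan type of its matroid, keeping the added equations. This gives a space $L'$ with $\trop L'=\trop L$, and the corresponding points $a'_1,\dots,a'_4$ can be any four distinct points. Since $\operatorname{char}\kappa\ne2$, we can arrange that exactly one of the two quadruples is harmonic.

Choose an $R$-basis $f_1,f_2,(f^g)_{g\in G}$ of $L'\cap R^E$ such that $f_1,f_2$ span $L'/G$ and the $f^g$ restrict to the standard basis of $R^G$. Use $f_1,f_2$ to place the $a'_i$ on the line of $\PP^2(\kappa)$ where the third coordinate vanishes. Choose a quadrangle $b_1,\dots,b_4$ off this line, indexed by four elements of $G$, with
\[
a'_1=b_1b_2\cap b_3b_4,\qquad a'_2=b_1b_3\cap b_2b_4,\qquad a'_3\in b_1b_4 .
\]
In any such configuration, $a'_4\in b_2b_3$ if and only if the quadruple is harmonic. Lift the $b_g$ to $R^3$, and put $b_g=0$ for the other $g\in G$. For $0\ne\epsilon\in\m$, let $W\subseteq L'$ be the plane spanned by
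\[
f_1+\epsilon\sum_g b_{g1}f^g,\qquad f_2+\epsilon\sum_g b_{g2}f^g,\qquad \epsilon\sum_g b_{g3}f^g .
\]
At $x=\val(\epsilon)\e_G$, the space $W_x$ realizes this configuration.

Suppose that $W'\subseteq L$ has the same tropicalization as $W$. Then $W'_x$ has the same matroid as $W_x$ and lies in $L_x=(L/G)_0\oplus\kappa^G$. Its projection to the first summand has rank $2$, so it is onto. Hence the same incidences hold with the $a_i$ in place of the $a'_i$. So both quadruples are harmonic or neither is, a contradiction.
\end{proof}

The last example shows that the bound $k\ge6$ cannot be lowered.

\begin{es}
Let $L=L_N\oplus K^3$, where $L_N$ is the standard realization of $N=F_7^-$. Then $\dim L=5$ and the matroid is not a forest. We claim that $(E_d)$ holds for all $d$.

Let $\trop W\subseteq\trop L$. If $W|N$ has rank at most $1$, scaling by units moves $W$ into $L$. The same holds in rank $3$, because $F_7^-$ is connected and projectively unique.

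In rank $2$, the coordinates $w_i$, $i\in N$, span a copy of $K^2$ in $W^*$. For each set $J$ of $d$ of the three other coordinates, the Pl\"ucker coordinate $\det(w_i,J)$ equals $[w_i,s_J]$ for some $s_J\in K^2$. There are at most three such sets. By Corollary \ref{fanplanes} and Lemma \ref{ranktwo}, there are vectors $w'_i,s'_J$ whose determinants have the same valuations and such that the $w'_i$ define a line in $L_N$. As there are at most three $s_J$, some $g\in\mathrm{GL}_2(K)$ with unit determinant sends each $s'_J$ to a unit multiple of $s_J$. Replacing $w_i$ by $gw'_i$ preserves the valuations of all Pl\"ucker coordinates and moves $W$ into $L$.
\end{es}

\end{document}
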